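\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\operatorname{KL}(#1\,\|\,#2)}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}

\title{Short Proofs for Locally Private Histograms\\ in All Privacy Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing a histogram is among the most basic tasks in local differential privacy. Canonne and Gentle gave upper and lower bounds on its $\ell_\infty$ error for large values of the privacy parameter $\eps$, using a local Glivenko--Cantelli theorem for the former and three separate mutual information estimates for the latter. We give short, self-contained proofs: the upper bounds come from evaluating a moment generating function at one point, and the lower bounds from one line about likelihood ratios. Both arguments produce the same expression. As a result they determine the minimax rate of distribution learning up to a constant factor for all parameters, closing the $\log n$ gap in the original result.

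One of the original statements, the frequency estimation bound for Projective Geometry Response, is false as printed: it lacks an additive $1/\sqrt n$. We give a counterexample and prove the corrected bound, which implies the printed one in every regime where that one holds.
\end{abstract}

\section{Introduction}
In the local model of differential privacy (LDP), users randomise their own data before a server sees any of it. Estimating how often each value occurs is the standard first problem in this model, and its error has long been understood when the privacy parameter $\eps$ is small. For large $\eps$, which is common in deployments, Canonne and Gentle~\cite{CG24} showed that existing protocols are far more accurate than their usual analysis suggests, and gave nearly matching lower bounds. The purpose of this note is to prove their results from first principles, by arguments short enough for a lecture.

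\paragraph{The question and setting.}
There are $n$ users, holding $X_1,\dots,X_n\in[k]$, and each sends one $\eps$-LDP message to the server. In \emph{frequency estimation}, the inputs are arbitrary and the target is their vector $q$ of empirical frequencies. In \emph{distribution learning}, they are drawn independently from an unknown distribution $p$, which is the target. In both cases the error of a protocol is the expected $\ell_\infty$ distance from its output to the target, in the worst case. As in~\cite{CG24}, the upper bounds use only private coins, and the lower bounds allow public coins.

\subsection{Prior work}
For $\eps\le1$ the optimal error is of order $\sqrt{\log k/(n\eps^2)}$, when this is below $1$~\cite{BS15}. For $\eps\ge 1$, Chen, Kairouz, and \"Ozg\"ur~\cite{CKO23} obtained $O(\sqrt{\log k/(n\eps)})$. The central quantity in~\cite{CG24} is the much smaller rate
\begin{equation}\label{eq:cg}
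\sqrt{\frac{\log k}{ne^{\eps}}}+\frac{\log k}{n\eps}\cdot\log n .
\end{equation}
It is stated there as an upper bound for Projective Geometry Response (PGR)~\cite{FNNT22}; with $e^{\eps/2}$ in place of $e^\eps$, as an upper bound for RAPPOR~\cite{EPK14}; and, without the factor $\log n$, as a lower bound for all protocols. We know of no later simplification of the proofs.

The upper bounds of~\cite{CG24} split each count into two binomials, pad these to a common length by a convex-order coupling, and invoke a theorem of Cohen and Kontorovich~\cite[Theorem~3]{CK23}. Most of the work lies in that theorem, which rests on a new sub-gamma inequality for shifted Bernoulli variables and a case analysis over their means. Blanchard and Vor\'a\v{c}ek~\cite{BV24} have determined the exact order of such maxima for arbitrary product distributions. The lower bound of~\cite{CG24} combines Fano's inequality with two $\chi^2$ computations and one Kullback--Leibler computation, one for each term of the result.

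The tools we use instead are classical. Lemma~\ref{lem:max} is Bennett's estimate of the moment generating function~\cite{Ben62}, inserted into the textbook bound on an expected maximum~\cite[Section~2.5]{BLM13}. We describe protocols through the template of Wang, Blocki, Li, and Jha~\cite{WBLJ17}. In the lower bound, planting one element with a small weight follows~\cite{BS15,CG24}, and discarding a negative divergence term is taken from the third computation of~\cite{CG24}. We sharpen that computation with two known facts: the likelihood ratio bound behind amplification by subsampling~\cite{KLNRS11}, and the observation, central to~\cite{FMT21}, that each output distribution of a randomiser contains an $e^{-\eps}$ fraction of any other. Our contribution is to show that these tools suffice, and that they give matching bounds.

\subsection{Overview of results}
We first recover the bound for RAPPOR from~\cite[Section~3.3]{CG24}.

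\begin{theorem}[Informal; see Theorem~\ref{thm:rappor}]
For $\eps\ge1$, RAPPOR estimates frequencies with error
\[
O\left(\sqrt{\frac{\log k}{ne^{\eps/2}}}+\frac{\log k}{n\eps}\cdot\log n\right).
\]
\end{theorem}

The proof uses only that the bits sent by the users have small variance. It does not matter whether they are identically distributed, so no coupling is needed. The same argument handles PGR, after we set aside the contribution of each user to the count of their own element.

\begin{theorem}[Informal; see Theorem~\ref{thm:pgr} and Proposition~\ref{prop:counter}]\label{thm:pgr-informal}
For $\eps\ge1$, PGR estimates frequencies, and learns distributions, with error
\[
O\left(\sqrt{\frac{\log k}{ne^{\eps}}}+\frac{\log k}{n\eps}\cdot\log n+\frac1{\sqrt n}\right).
\]
The last term cannot be removed, even for frequency estimation.
\end{theorem}

For distribution learning, this is exactly the bound of~\cite[Section~1.2]{CG24}. For frequency estimation, \cite[Section~3.4]{CG24} omits the last term. \emph{We do not prove that statement, because it is false:} PGR has error $\Omega(1/\sqrt n)$ when all users hold the same element. It follows that PGR attains~\eqref{eq:cg} precisely in those regimes where~\eqref{eq:cg} is $\Omega(1/\sqrt n)$, and Theorem~\ref{thm:pgr-informal} covers all of them.

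Next comes the lower bound of~\cite[Section~4]{CG24}, whose three terms we obtain at once.

\begin{theorem}[Informal; see Theorem~\ref{thm:lb} and Corollary~\ref{cor:freq}]
For $\eps>0$, every protocol for distribution learning has error
\[
\Omega\left(\min\left\{1,\ \max\left\{\sqrt{\frac{\log k}{n(e^\eps-1)^2}},\ \sqrt{\frac{\log k}{ne^\eps}},\ \frac{\log k}{n\eps}\right\}\right\}\right).
\]
The same holds for frequency estimation when $\eps\le\log k$.
\end{theorem}

The truncation at $1$ is implicit in~\cite{CG24}, as a constant estimate has error at most $1$. The formal theorem there concerns distribution learning; for frequency estimation, some restriction on $\eps$ is necessary (Remark~\ref{rem:restriction}).

Our proofs give slightly more than these statements, and together they identify the rate of distribution learning with no logarithmic gap.

\begin{corollary}\label{cor:rate}
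For all $n,k\ge2$ and $\eps>0$, the minimax $\ell_\infty$ error of $\eps$-LDP distribution learning is
\begin{equation}\label{eq:rho}
\Theta\left(\min\{1,\rho\}+\frac1{\sqrt n}\right),
\quad\text{where}\quad
\rho:=\frac{\log(2k)}{n\,(1-e^{-\eps})\log\bigl(1+\sqrt{e^\eps\log(2k)/n}\bigr)}.
\end{equation}
It is attained with private coins and $O(\log k)$ bits per user.
\end{corollary}

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation. The upper bounds and the counterexample are in Section~\ref{sec:ub}, and the lower bound and Corollary~\ref{cor:rate} are proved in Section~\ref{sec:lb}. Section~\ref{sec:discussion} discusses consequences, and the appendix transfers the lower bound to frequency estimation.

\section{Preliminaries and notation}\label{sec:prelim}
Throughout, $n,k\ge2$, logarithms are natural, implied constants are absolute, and
\[
L:=\log(2k)\ge2\log2>1,\qquad \gamma:=1-e^{-\eps}.
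\]

\paragraph{Local differential privacy.}
A randomiser assigns to each $x\in[k]$ a distribution $Q_x$ on messages. It is $\eps$-LDP if $Q_x\le e^\eps Q_{x'}$, as measures, for all $x,x'$. In a (non-interactive) protocol, the users independently apply such randomisers to their inputs, and the server computes an estimate in $\mathbb R^k$ from the messages. In a public-coin protocol, the randomisers and the server may also depend on a shared seed, independent of the inputs; privacy is required for every value of the seed.

\paragraph{From frequencies to distributions.}
If $q$ is the frequency vector of $n$ samples from $p$, then
\begin{equation}\label{eq:sampling}
\E\ninf{q-p}\le\Bigl(\sum_x\operatorname{Var}q_x\Bigr)^{1/2}\le\frac1{\sqrt n}.
\end{equation}
Thus a frequency estimator learns distributions with at most $1/\sqrt n$ additional error.

\paragraph{Divergence.}
We use the chain rule and the data processing inequality for the Kullback--Leibler divergence. Since binary entropy is at most $\log2$, the latter gives, for every event $E$,
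\begin{equation}\label{eq:dpi}
\KL{P}{P'}\ge P(E)\log\frac1{P'(E)}-\log2 .
\end{equation}

\paragraph{The rate function.}
For $v\in(0,1)$, define
\begin{equation}\label{eq:psi}
\Psi(v):=\frac{L}{n\log(1+u)},\qquad\text{where } u:=\sqrt{\frac{L}{nv}} .
\end{equation}
In this notation, $\rho=\Psi(e^{-\eps})/\gamma$.

\begin{fact}\label{fact:psi}
For every $v\in(0,1)$,
\begin{gather}
\sqrt{vL/n}\ \le\ \Psi(v)\ \le\ \sqrt{vL/n}+L/n,\label{eq:psi1}\\
\Psi(v)\ \le\ \sqrt{\frac{vL}{n}}+\frac{6L\log n}{n\log(1/v)},\label{eq:psi2}\\
L\ \le\ n\Psi(v)\log\bigl(1+\Psi(v)/v\bigr)\ \le\ 2L.\label{eq:psi3}
\end{gather}
\end{fact}
\begin{proof}
The bounds $u/(1+u)\le\log(1+u)\le u$ give~\eqref{eq:psi1}. If $v\ge n^{-2}$, then $\log(1/v)\le2\log n$, and~\eqref{eq:psi2} follows from~\eqref{eq:psi1}. Otherwise $u\ge v^{-1/4}$, so $\Psi(v)\le4L/(n\log(1/v))$, and~\eqref{eq:psi2} follows from $4\le6\log n$. Finally, dividing~\eqref{eq:psi1} by $v$ gives $u\le\Psi(v)/v\le u+u^2$. Hence $1+\Psi(v)/v$ lies between $1+u$ and $(1+u)^2$, which is~\eqref{eq:psi3}.
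\end{proof}

\section{Simpler upper bounds in the low-privacy regime}\label{sec:ub}
RAPPOR and PGR share the following form. The message of user $i$ determines bits $B_{i1},\dots,B_{ik}$, where $B_{ix}$ has mean $a$ if $X_i=x$, and mean $b<a$ otherwise. The server outputs $\hat q_x:=(\frac1n\sum_iB_{ix}-b)/(a-b)$. For any fixed dataset, we therefore have
\begin{equation}\label{eq:error}
\hat q_x-q_x=\frac1{n(a-b)}\sum_{i=1}^n\bigl(B_{ix}-\E B_{ix}\bigr),
\end{equation}
and the task is to bound the largest of $k$ sums of independent centred bits.

\subsection{A generic maximal inequality}
\begin{lemma}\label{lem:max}
Let $v\in(0,1)$. Suppose that each of $W_1,\dots,W_k$ is a sum of at most $n$ independent random variables $\xi$ with $\E\xi=0$, $|\xi|\le1$, and $\E\xi^2\le v$. Then, whatever the dependence between the sums,
\[
\E\max_x|W_x|\le\tfrac32\,n\Psi(v).
\]
\end{lemma}
\begin{proof}
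Take $u$ as in~\eqref{eq:psi} and $\lambda:=\log(1+u)$. Each summand has $\E|\xi|^j\le v$ for $j\ge2$, so
\[
\E e^{\pm\lambda\xi}\le1+v(e^\lambda-1-\lambda)=1+v\bigl(u-\log(1+u)\bigr)\le1+\frac{vu^2}2\le e^{L/(2n)} .
\]
By Jensen's inequality and independence within each sum,
\[
\exp\Bigl(\lambda\,\E\max_x|W_x|\Bigr)\le\sum_x\E\bigl[e^{\lambda W_x}+e^{-\lambda W_x}\bigr]\le2k\,e^{L/2}=e^{3L/2}.
\]
Take logarithms and divide by $\lambda$.
\end{proof}

\subsection{Analysis for RAPPOR}
In the version of RAPPOR considered in~\cite{CG24}, a user writes their input as an indicator vector in $\{0,1\}^k$, flips each coordinate independently with probability $b=1/(e^{\eps/2}+1)$, and sends the resulting bits $B_{ix}$. Thus $a=1-b$. Two indicator vectors differ in two coordinates and $a/b=e^{\eps/2}$, so the randomiser is $\eps$-LDP.

\begin{theorem}\label{thm:rappor}
For $\eps\ge1$ and every dataset, RAPPOR satisfies
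\[
\E\ninf{\hat q-q}\le7\,\Psi(e^{-\eps/2})\le7\sqrt{\frac{\log(2k)}{ne^{\eps/2}}}+\frac{84\log(2k)}{n\eps}\cdot\log n .
\]
\end{theorem}
\begin{proof}
Every bit has variance $b(1-b)\le e^{-\eps/2}$, and $a-b=\tanh(\eps/4)\ge0.24$. Apply Lemma~\ref{lem:max} to~\eqref{eq:error} with $v=e^{-\eps/2}$, and then use~\eqref{eq:psi2}.
\end{proof}

\subsection{Upper bound for Projective Geometry Response}
We use the parameters of~\cite{CG24}. Fix a prime power $d$ with $e^\eps+1\le d\le2(e^\eps+1)$; this interval always contains a power of two. Let $t\ge2$ be least such that $K:=(d^t-1)/(d-1)\ge k$. The messages are the $K$ one-dimensional subspaces of $\mathbb F_d^t$, and the inputs are identified with $k$ of them. Let $S(x)$ be the set of messages orthogonal to $x$. Counting the solutions of one or two independent linear equations gives, for $x\ne x'$,
\[
s:=|S(x)|=\frac{d^{t-1}-1}{d-1},\qquad c:=|S(x)\cap S(x')|=\frac{d^{t-2}-1}{d-1}.
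\]
In particular, $K=ds+1$ and $s=dc+1$.

On input $x$, a user sends each message in $S(x)$ with probability $e^\eps/Z$ and each other message with probability $1/Z$, where $Z:=K+(e^\eps-1)s$. This is $\eps$-LDP. The bit $B_{ix}$ records whether the message of user $i$ lies in $S(x)$, so
\[
a=\frac{e^\eps s}{Z},\qquad b=\frac{s+(e^\eps-1)c}{Z}.
\]

\begin{theorem}\label{thm:pgr}
For $\eps>0$ and every dataset, PGR satisfies
\[
\E\ninf{\hat q-q}\le16\rho+\frac4{\sqrt n}.
\]
Moreover, for both frequency estimation and distribution learning, its error is
\[
O\left(\sqrt{\frac{\log k}{ne^{\eps}}}+\frac{\log k}{n\eps}\cdot\log n+\frac1{\sqrt n}\right)\ \text{ if }\eps\ge1,
\qquad
O\left(\sqrt{\frac{\log k}{n\eps^2}}\right)\ \text{ if }\eps\le1 .
\]
\end{theorem}
\begin{proof}
We need only two properties of the protocol:
\begin{equation}\label{eq:ab}
b\le e^{-\eps},\qquad a-b\ge\gamma/8 .
\end{equation}
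For the first, $s\le K/d$ and $c\le s/d$ give $b\le1/d$. For the second, write $a-b=(e^\eps-1)(s-c)/Z$. Here $s-c\ge2s/3$ since $d\ge3$, and $Z\le(d+e^\eps)s\le5e^\eps s$.

Split the sum in~\eqref{eq:error} as $V_x+W_x$, where $V_x$ collects the users holding $x$ and $W_x$ collects the others. Each user appears in exactly one $V_x$, so
\[
\E\max_x|V_x|\le\Bigl(\sum_x\E V_x^2\Bigr)^{1/2}=\sqrt{na(1-a)}\le\frac{\sqrt n}2 .
\]
The summands of $W_x$ have variance at most $b\le e^{-\eps}$, so Lemma~\ref{lem:max} applies to them. Hence
\[
\E\ninf{\hat q-q}\le\frac8\gamma\left(\frac32\Psi(e^{-\eps})+\frac1{2\sqrt n}\right)
=12\rho+\frac{4e^{-\eps}}{\gamma\sqrt n}+\frac4{\sqrt n}\le16\rho+\frac4{\sqrt n},
\]
where the last step uses $e^{-\eps}/\sqrt n\le\Psi(e^{-\eps})$, from~\eqref{eq:psi1}.

For $\eps\ge1$, the stated rate follows from~\eqref{eq:psi2} and $\gamma\ge1/2$. For $\eps\le1$ we have $\gamma\ge\eps/2$. The rate then follows from~\eqref{eq:psi1} if $n\ge L$, and from the trivial bound $\ninf{\hat q-q}\le1/(a-b)\le8/\gamma$ if $n<L$. By~\eqref{eq:sampling}, both rates carry over to distribution learning.
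\end{proof}

\begin{remark}[Communication]\label{rem:comm}
By the choice of $t$ we have $s<k$, so $K\le dk$. Messages therefore have $O(\log k+\eps)$ bits, which is $O(\log k)$ when $e^\eps\le k$. This includes the case treated in~\cite{CG24}, where $k=K$ and $t\ge3$ are assumed. When $e^\eps>k$, one can keep $O(\log k)$ bits by using $k$-ary randomised response, that is, the same scheme with message set $[k]$ and $S(x)=\{x\}$. It has $b=1/(e^\eps+k-1)$ and $a-b=(e^\eps-1)/(e^\eps+k-1)\ge\gamma/2$. So~\eqref{eq:ab} holds, and Theorem~\ref{thm:pgr} applies to it as well.
\end{remark}

The term $1/\sqrt n$ came from the sums $V_x$, and it is really there.

\begin{proposition}\label{prop:counter}
If $n\ge5$ and all users hold the same element, then PGR has $\E\ninf{\hat q-q}\ge1/(4\sqrt n)$. Consequently, its error for frequency estimation is not bounded by any constant multiple of~\eqref{eq:cg}.
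\end{proposition}
\begin{proof}
We have $Z=e^\eps s+(K-s)$, and $K-s=(d-1)s+1$ lies between $e^\eps s$ and $4e^\eps s$. Thus $1/5\le a\le1/2$. If all users hold $x$, then $N:=\sum_iB_{ix}$ is binomial with parameters $n$ and $a$, and $|\hat q_x-q_x|\ge|N-na|/n$ by~\eqref{eq:error}. Such a binomial satisfies $\E|N-na|\ge\sqrt{na(1-a)/2}$ whenever $n\ge2$ and $1/n\le a\le1-1/n$~\cite[Theorem~1]{BK13}. Here this is at least $\sqrt n/4$.

Now let $d$ be a large prime, and take $\eps=\log(d-1)$, $k=d^2+d+1$, and $n=d$. The error is at least $1/(4\sqrt d)$, whereas~\eqref{eq:cg} is $O((\log d)/d)$.
\end{proof}

These parameters meet the assumptions of~\cite[Section~3.4]{CG24}. The proof there takes $e^\eps/Z$ as the mean of $B_{ix}$ for a user holding $x$. That is the probability of one particular message in $S(x)$, and the mean is $s$ times larger. Proposition~\ref{prop:counter} agrees with the variance computation in~\cite[Section~3]{FNNT22}.

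\section{A single information-theoretic lower bound}\label{sec:lb}
\begin{theorem}\label{thm:lb}
For $\eps>0$, every non-interactive $\eps$-LDP protocol for distribution learning, with public or private coins, has error at least $\min\{1,\rho\}/72$. Furthermore,
\begin{equation}\label{eq:three}
\rho\ge\min\left\{1,\ \max\left\{\sqrt{\frac{L}{n(e^\eps-1)^2}},\ \sqrt{\frac{L}{ne^\eps}},\ \frac{L}{n\eps}\right\}\right\}.
\end{equation}
\end{theorem}
\begin{proof}
Write $\Psi:=\Psi(e^{-\eps})=\gamma\rho$. Set $\alpha:=\min\{1,\rho\}/9$ and $\beta:=\gamma\alpha\le\Psi/9$. With $\delta_z$ the point mass at $z$, consider the distributions
\[
p_z:=(1-\alpha)\delta_1+\alpha\delta_z,\qquad z\in[k].
\]
Any two of them are at $\ell_\infty$ distance $\alpha$. Let $P_z$ be the law of the output $\hat p$ when the inputs are drawn from $p_z$. Suppose, for a contradiction, that the expected error is at most $\alpha/8$ for every $z$.

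\medskip\noindent\textbf{Accuracy forces a large divergence.}
The events $E_z:=\{\ninf{\hat p-p_z}<\alpha/2\}$ are disjoint, and $P_z(E_z)\ge3/4$ by Markov's inequality. In particular $\sum_{z\ne1}P_1(E_z)\le1/4$, so some $z\ne1$ has $P_1(E_z)\le\frac1{4(k-1)}\le\frac1{2k}$. For this $z$, \eqref{eq:dpi} gives
\begin{equation}\label{eq:large}
\KL{P_z}{P_1}\ge\tfrac34L-\log2\ge L/4 .
\end{equation}

\medskip\noindent\textbf{Privacy forces a small one.}
Fix the public seed and a user, with randomiser $Q$. The user's message has law $Q_1$ under $p_1$, and law $M:=(1-\alpha)Q_1+\alpha Q_z$ under $p_z$. Since $e^{-\eps}Q_1\le Q_z\le e^\eps Q_1$, the density $r:=dM/dQ_1$ satisfies
\[
1-\beta\le r\le1+\beta e^\eps .
\]
With expectations taken under $Q_1$, Jensen's inequality gives $\E\log r\le0$, while $r-1+\beta$ is nonnegative and has mean $\beta$. Therefore
\[
\KL{M}{Q_1}=\E[r\log r]=(1-\beta)\,\E\log r+\E\bigl[(r-1+\beta)\log r\bigr]\le\beta\log(1+\beta e^\eps).
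\]
The messages are independent given the seed, whose law does not depend on $z$. By the chain rule, data processing, and~\eqref{eq:psi3},
\[
\KL{P_z}{P_1}\le n\beta\log(1+\beta e^\eps)\le\tfrac19\,n\Psi\log(1+\Psi e^\eps)\le2L/9 .
\]
This contradicts~\eqref{eq:large}. So the error exceeds $\alpha/8=\min\{1,\rho\}/72$ on some $p_z$.

\medskip\noindent\textbf{The three terms.}
By~\eqref{eq:psi1}, $\rho\ge\sqrt{e^\eps L/(n(e^\eps-1)^2)}$, which dominates both square roots in~\eqref{eq:three}. If $\rho\le1$, then $\Psi\le\gamma$, and~\eqref{eq:psi3} gives $L\le n\Psi\log(1+\gamma e^\eps)=n\Psi\eps\le n\rho\eps$. This proves~\eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Theorem~\ref{thm:pgr}, Remark~\ref{rem:comm}, and~\eqref{eq:sampling} give error at most $16\rho+5/\sqrt n$ with $O(\log k)$ bits per user. Clipping each coordinate of the output to $[0,1]$ cannot increase the error, and caps it at $1$. For the lower bound, combine Theorem~\ref{thm:lb} with the standard fact that, even without privacy, estimating a Bernoulli parameter from $n$ samples has worst-case expected error $\Omega(1/\sqrt n)$ (by the two-point method; see~\cite[Chapter~2]{Tsy09}).
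\end{proof}

The distributions $p_z$ are close to a point mass, so their sampling error is small. This lets us transfer the lower bound to frequency estimation; the proof is in the appendix.

\begin{corollary}\label{cor:freq}
If $\eps\le\log k$, or if $\min\{1,\rho\}\ge2304/n$, then every non-interactive $\eps$-LDP protocol for frequency estimation has error $\Omega(\min\{1,\rho\})$.
\end{corollary}

\begin{remark}\label{rem:restriction}
Some such hypothesis is needed. Under $k$-ary randomised response, each user misreports with probability at most $ke^{-\eps}$, so the histogram of the reports has error at most $ke^{-\eps}$. For fixed $n$ and $k$, this is $o(\log k/(n\eps))$ as $\eps\to\infty$.
\end{remark}

\section{Discussion and future work}\label{sec:discussion}

\paragraph{The factor $\log n$.}
Whether this factor is needed in~\eqref{eq:cg} was left open in~\cite{CG24}. Corollary~\ref{cor:rate} shows that it cannot be deleted, although it is sometimes wasteful. Take $k=\lceil\exp(n^{2/3})\rceil$, and choose $\eps$ so that $\sqrt{e^\eps L/n}=\log n$. Then $\eps=\Theta(\log n)$, and the minimax rate is $\Theta(L/(n\log\log n))$, while~\eqref{eq:cg} without the factor $\log n$ is only $\Theta(L/(n\log n))$. If instead $\sqrt{e^\eps L/n}=n$, the rate is $\Theta(L/(n\log n))$, and~\eqref{eq:cg} overshoots it by a factor of order $\log n$.

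\paragraph{The shuffle model.}
The single-message shuffle bound of~\cite[Section~5]{CG24} is deduced from the uncorrected bound for PGR, and does not survive the correction. Shuffling leaves the PGR estimate unchanged, so Proposition~\ref{prop:counter} still applies. More generally, Ghazi, Golowich, Kumar, Pagh, and Velingker~\cite{GGKPV21} showed that single-message shuffle protocols, with constant $\eps$ and inverse polynomial $\delta$, incur frequency estimation error $\tilde\Omega(\min\{n^{1/4},\sqrt k\}/n)$.

\paragraph{Frequency estimation below the sampling error.}
When $\rho\ge1/\sqrt n$ and $n$ exceeds an absolute constant, Theorem~\ref{thm:pgr} and Corollary~\ref{cor:freq} show that the minimax rate of frequency estimation is also $\Theta(\min\{1,\rho\})$. We do not determine it for smaller $\rho$. There one must trade the noise $V_x$ from the holders of an element against the noise $W_x$ from everyone else, and it would be interesting to have an equally short argument for the optimal trade-off.

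\appendix
\section{Deferred proof}

\begin{proof}[Proof of Corollary~\ref{cor:freq}]
Keep $\alpha=\min\{1,\rho\}/9$ and the distributions $p_z$ from the proof of Theorem~\ref{thm:lb}. The frequency vector of $n$ samples from $p_z$ satisfies $\E\ninf{q-p_z}=\E|q_z-\alpha|\le\sqrt{\alpha/n}$ for $z\ne1$, and equals $p_1$ for $z=1$. Any frequency estimator, used as a learner, has error more than $\alpha/8$ on some $p_z$. By the triangle inequality, its error for frequency estimation is then at least $\alpha/8-\sqrt{\alpha/n}$. This is at least $\alpha/16$ when $n\alpha\ge256$, that is, when $\min\{1,\rho\}\ge2304/n$.

It remains to treat the case $n\alpha<256$ and $e^\eps\le k$, where it suffices to show that the error exceeds $1/(8n)$. Suppose it does not. The $k$ datasets $(1,\dots,1,z)$ have frequency vectors at mutual distance $1/n$. Let $E_z$ be the event that the output is at distance less than $1/(2n)$ from the $z$-th of these vectors. As in the derivation of~\eqref{eq:large}, for some $z\ne1$ the event $E_z$ has probability at least $3/4$ on $(1,\dots,1,z)$, and at most $1/(2k)$ on $(1,\dots,1)$. These two datasets differ in one user, so privacy gives $3/4\le e^\eps/(2k)\le1/2$, a contradiction.
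\end{proof}

\end{document}
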